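\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemme}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remarque}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\St{\mathcal S}
\def\X{\mathcal X}

\begin{document}
\title[Energy supercritical Gibbs dynamics]
{Gibbs dynamics for energy supercritical wave equations on the ball:
the high exponent limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the radial defocusing wave equation on the three dimensional ball has global Gibbs
distributed solutions for every power, and that all such solutions converge to a single
deterministic flow when the power tends to infinity. The limit is the wave equation with the
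elastic constraint $|w|\leq 1$. We show that it is almost surely globally well-posed at every
temperature, although its Gibbs measure is singular with respect to the free field. Uniqueness
across the center of the ball follows from an explicit formula for the motion between two
obstacles and from a zero-one law. On $\R^3$ the same arguments give a mixing dynamics.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Theta$ be the unit ball of $\R^3$. In \cite{BT}, Burq and Tzvetkov combined a probabilistic
local theory with the invariant measure argument of Bourgain \cite{Bo} to solve
\begin{equation}\label{nlw}
(\partial_t^2-\Delta)w+|w|^\alpha w=0,\qquad w|_{\R\times\partial\Theta}=0,
\end{equation}
globally in time, for $\alpha<3$ and radial Gibbs distributed data. Bourgain and Bulut \cite{BB}
reached $\alpha<4$ (see also \cite{Su,Xu}, and \cite{BDNY} for the cubic equation on the torus).
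In these works the solution is a perturbation of a linear wave. On the ball this picture ends at
$\alpha=4$. The radial free field has size $|x|^{-1/2}$ near the center, so for $\alpha\geq4$ its
potential energy is infinite. For $\alpha>4$ the equation is energy supercritical and the
nonlinearity dominates at small scales. Our purpose is to determine the Gibbs dynamics at the far
end of this range, $\alpha\to\infty$.

With $r=|x|$ and $v=rw$, equation \eqref{nlw} becomes, on $\St=\R\times(0,1]$,
\begin{equation}\label{eq}
(\partial_t^2-\partial_r^2)v+\partial_vV_\alpha(r,v)=0,\quad v(t,1)=0,\qquad
V_\alpha(r,v)=\frac{r^2}{\alpha+2}\Big|\frac vr\Big|^{\alpha+2}.
\end{equation}
The velocity will be a white noise, so we record its primitive. The \emph{state} at time $t$ is
$$
\vec v(t)=\Big(v(t,\cdot),\int_{\cdot}^1\partial_tv(t,r)\,dr\Big)\in\X=C((0,1])^2 .
$$
Fix $\beta>0$ (the normalization of \cite{BT} is $\beta=4\pi$). Let $\mu$ be the law of
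$\beta^{-1/2}$ times a Brownian bridge on $[0,1]$. For $0<\alpha\leq\infty$ we set
\begin{equation}\label{nu}
d\nu_\alpha=\lim_{\delta\to0}c_\delta\exp\Big(-\beta\int_\delta^1V_\alpha(r,v(r))\,dr\Big)d\mu ,
\end{equation}
where $c_\delta$ is a normalizing constant. For $\alpha=\infty$ the exponential stands for the
indicator of $\{|v(r)|<r\text{ on }[\delta,1]\}$. The limit exists by Lemma~\ref{measures}. The
Gibbs measure $\rho_\alpha$ on $\X$ is the product of $\nu_\alpha$ and the law of
$r\mapsto\beta^{-1/2}B(1-r)$, with $B$ a standard Brownian motion. For $\alpha<\infty$, a
\emph{Gibbs solution} is a random continuous function on $\St$ which solves \eqref{eq} in the sense
of distributions and whose state has law $\rho_\alpha$ at every time. No further condition is
imposed at $r=0$.

We now describe the limit equation. We use the coordinates $a=t+r$, $b=t-r$, in which functions are
written $v[a,b]$, and we order points coordinatewise. A \emph{rectangle} is a set
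$Q=[a_0,a_1]\times[b_0,b_1]\subset\St$. The free wave which agrees with a function $x$ on the two
lower sides of $Q$ is
$$
x^Q[a,b]=x[a,b_0]+x[a_0,b]-x[a_0,b_0].
$$
The distances to the two obstacles are $x_0=r+v$ and $x_1=r-v$. Indices are taken modulo $2$.

\begin{definition}\label{elastic}
An \emph{elastic solution} is a continuous function $v$ on $\St$, with $v(t,1)=0$ and $|v|\leq r$,
which solves the free wave equation where $|v|<r$ and obeys the following rule, as does
$v(-t,r)$. Every zero of $x_j$ has a neighborhood in which, for every rectangle $Q$,
\begin{equation}\label{rule}
x_j(p)=x_j^Q(p)+2\max_{q\in Q,\ q\leq p}\big(-x_j^Q(q)\big)_+,\qquad p\in Q.
\end{equation}
A time $t$ is \emph{regular} if $|v(t,r)|<r$ for all $r\in(0,1]$; the state is then well defined.
A random elastic solution is \emph{admissible} if each fixed $t$ is almost surely regular and the
law of $\vec v(t)$ is absolutely continuous with respect to $\rho_\infty$.
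\end{definition}

Rule \eqref{rule} is the formula of Bamberger and Schatzman \cite{BS} for a string which bounces on
a straight obstacle without losing energy (see also \cite{Sc}). It keeps its meaning for our
solutions, whose energy is infinite. Here are our results.

\begin{theoreme}\label{thm1}
For every $\beta>0$ there is a Borel map $\Psi:\X\to C(\St)$ with the following properties.
\begin{enumerate}
\item For $\rho_\infty$ almost every $f$, $\Psi(f)$ is a global elastic solution with state $f$ at
time $0$.
\item Its state $\Phi(t)f$ at time $t$ is defined for almost every $f$. The map $\Phi(t)$ preserves
$\rho_\infty$, and $\Phi(t+t')=\Phi(t)\Phi(t')$ almost everywhere.
\item Every admissible solution satisfies $v=\Psi(\vec v(0))$ almost surely.
\end{enumerate}
\end{theoreme}

\begin{theoreme}\label{thm2}
Equation \eqref{eq} has a Gibbs solution for every $\alpha<\infty$. Let $\alpha_n\to\infty$ and let
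$v_n=rw_n$ be arbitrary Gibbs solutions with exponents $\alpha_n$. Then the following holds in
$C([-T,T],H^s(\Theta))$, for all $T>0$ and $s<1/2$.
\begin{enumerate}
\item $w_n$ converges in law to $\Psi(f)/r$, where $f$ has law $\rho_\infty$.
\item If $\vec v_n(0)\to f$ in probability, then $w_n\to\Psi(f)/r$ in probability.
\item If $r\tilde w_n$ are Gibbs solutions with the same exponents and initial states as $v_n$,
then $w_n-\tilde w_n\to0$ in probability.
\end{enumerate}
\end{theoreme}

The proof expresses the passage of a wave through the center by a functional $\Lambda$ of the
increments of a path, defined in Section~\ref{sec5}. On the whole space, where
Definition~\ref{elastic} is read on $\R\times(0,\infty)$ without boundary condition, this
functional gives the entire solution.

\begin{theoreme}\label{thm3}
Let $B$ be a two-sided Brownian motion with variance $1/(2\beta)$ per unit time. The field
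$v(t,r)=\Lambda(B|_{[t-r,t+r]})$ has a continuous version, which is an elastic solution on
$\R\times(0,\infty)$. At each time, $v$ has the law of $rZ(1/r)$, where $Z$ is a Brownian motion of
variance $1/\beta$ per unit time, with $Z(0)=0$, conditioned to stay in $(-1,1)$ forever. The
velocity is an independent white noise. For every $c$, the restrictions of $v$ to $\{t+r\leq c\}$
and $\{t-r\geq c\}$ are independent. In particular time translation is mixing.
\end{theoreme}

\begin{remarque}
Theorem~\ref{thm1} involves no small parameter. The measures $\nu_\infty$ and $\mu$ are mutually
singular, since $w$ is bounded under the first and unbounded under the second. We know of no
published uniqueness or convergence result for \eqref{nlw} with Gibbs data and $\alpha>4$. The
invariant measures of \cite{SY} for the supercritical Schr\"odinger equation on the ball are of a
different nature. In higher dimensions even smooth solutions of the defocusing wave equation may
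blow up \cite{CIP,SWZ}.
\end{remarque}

\begin{remarque}
We do \emph{not} prove uniqueness for a fixed finite $\alpha\geq4$. Theorem~\ref{thm2} says that any
non-uniqueness disappears as $\alpha\to\infty$. Also, uniqueness in Theorem~\ref{thm1} is asserted
among admissible solutions, and not among all elastic solutions with a given datum.
\end{remarque}

\begin{remarque}
The limit $\alpha\to\infty$ was studied by Tao \cite{Ta} on the line, for smooth data, through a
comparison with Liouville's equation. We use that equation too, in Section~\ref{sec4}, but we
identify the limit of rough solutions by a probabilistic argument inspired by Pitman's theorem
\cite{Pi}. The sums in our formula \eqref{T} are two-variable analogues of those found by Biane,
Bougerol and O'Connell \cite{BBO} for products of Pitman transforms. Bougerol and Defosseux
\cite{BD} represented the conditioned process $Z$ by infinitely many such transforms. Along one
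light ray, Theorem~\ref{thm3} is a representation of the same kind. We do not use their results.
\end{remarque}

Section~\ref{sec2} constructs the measures and the Gibbs solutions, and finds their law along light
rays. In Section~\ref{sec3} we show that their limits are elastic. Section~\ref{sec4} solves the
elastic problem explicitly away from the center. Section~\ref{sec5} contains the passage through
the center, and the theorems are proved in Section~\ref{sec6}.

\section{Reduction of the problem and approximating scheme}\label{sec2}
We begin with the measures. Under $\mu$, the process $Z(y)=yv(1/y)$, $y\geq1$, is a Brownian motion
with $Z(1)=0$ and variance $1/\beta$ per unit time. The weight in \eqref{nu} equals
$$
\exp\Big(-\int_1^{1/\delta}U_\alpha(y,Z(y))\,dy\Big),\qquad
U_\alpha(y,z)=\frac{\beta|z|^{\alpha+2}}{(\alpha+2)y^4}.
$$
The transition density of $Z$ killed at $\pm1$ is
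\begin{equation}\label{kernel}
e^{-\lambda y}\cos\frac{\pi z}2\cos\frac{\pi z'}2\,(1+o(1)),\qquad\lambda=\frac{\pi^2}{8\beta},
\end{equation}
uniformly in $z,z'\in(-1,1)$ as the elapsed time $y$ tends to infinity. Hence $\nu_\infty$ exists,
and its density with respect to $\mu$ on the paths $Z|_{[1,Y]}$ is
\begin{equation}\label{taboo}
e^{\lambda(Y-1)}\cos\frac{\pi Z(Y)}2\ \mathbf 1_{\{|Z|<1\text{ on }[1,Y]\}}.
\end{equation}
This is the taboo process of Knight \cite{Kn}. We shall use two of its properties.
\begin{itemize}
\item[(P1)] The germ $\sigma$-algebra of $v$ at $r=0$ is trivial under $\nu_\infty$. Indeed it is
the tail of the Markov process $Z$, whose transition probabilities converge in total variation to
a common limit by \eqref{kernel}.
\item[(P2)] Let $0<r_0<r_1<1$. Given $v|_{(0,r_0]}$, the law of the increments of $v$ on
$[r_0,r_1]$ is absolutely continuous with respect to the Wiener measure of variance $1/\beta$.
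Indeed, by \eqref{taboo}, $v|_{[r_0,1]}$ is then a Brownian bridge conditioned on an event of
positive probability.
\end{itemize}

\begin{lemme}\label{measures}
Let $0<\varepsilon<1$. For $\alpha<\infty$ the limit \eqref{nu} exists in total variation on
$C([\varepsilon,1])$. Its density there, with respect to the law of $\beta^{-1/2}B(1-r)$, is
\begin{equation}\label{dlr}
g(v(\varepsilon))\exp\Big(-\beta\int_\varepsilon^1V_\alpha(r,v(r))\,dr\Big),
\end{equation}
with $g$ positive, bounded, even and log-concave. As $\alpha\to\infty$, $\nu_\alpha\to\nu_\infty$
in total variation on $C([\varepsilon,1])$. Finally, for $q\geq1$ and uniformly in $\alpha$,
\begin{equation}\label{moments}
\int|v(r)-v(r')|^q\,d\nu_\alpha\leq C_q|r-r'|^{q/2},\qquad r,r'\in[0,1],\quad v(0):=0.
\end{equation}
\end{lemme}

\begin{proof}
For $Y<Y'$ let $H_{Y,Y'}(z)$ be the expectation of $\exp(-\int_Y^{Y'}U_\alpha)$ given $Z(Y)=z$. It
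is even, and log-concave by Pr\'ekopa's theorem, so it decreases with $|z|$. If $Y''>Y'$, the ratio
$H_{Y,Y''}(z)/H_{Y,Y'}(z)$ is the expectation of $H_{Y',Y''}(Z(Y'))$ for the process weighted on
$[Y,Y']$. For this process $|Z|$ is a one dimensional diffusion, so coupling two copies when they
meet shows that the ratio decreases with $|z|$. Thus $H_{Y,Y'}/H_{Y,Y'}(0)$ decreases, as
$Y'\to\infty$, to an even log-concave function $H_Y\leq1$. This function is positive, because the
Markov property at time $Y+1$ gives
$$
H_{Y,Y'}(0)\leq C\int_{-1}^1H_{Y+1,Y'},\qquad H_{Y,Y'}(z)\geq c(z)\int_{-1}^1H_{Y+1,Y'},
$$
with $C$ and $c(z)>0$ independent of $Y'$. With $Y=1/\varepsilon$, dominated convergence proves the
existence of the limit and \eqref{dlr}. The weights in \eqref{nu} are even and log-concave, so
\eqref{moments} follows from the Gaussian case by \cite[Theorem~5.1]{BL}.

We now let $\alpha\to\infty$ with $Y$ fixed. Let $k_\alpha$ be the density of $Z(Y)$ under
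$$
\Big|\exp\Big(-\int_1^YU_\alpha\Big)-\mathbf 1_{\{|Z|<1\text{ on }[1,Y]\}}\Big|\,d\mu .
$$
The integrand tends to $0$ uniformly near any path with $\max|Z|\neq1$, and a Brownian bridge with
any endpoint almost surely has $\max|Z|\neq1$. Hence $k_\alpha\to0$ locally uniformly. Since
$k_\alpha$ is bounded by a fixed Gaussian, it tends to $0$ in $L^1\cap L^\infty$. The function
$H_Y$ depends on $\alpha$, but it decreases with $|z|$, so
$$
\int H_Yk_\alpha\leq\big(\|k_\alpha\|_{L^\infty}+\|k_\alpha\|_{L^1}\big)\int_{-1/2}^{1/2}H_Y .
$$
The density of the killed process at time $Y$ is bounded below on $[-1/2,1/2]$. Therefore the law
of $Z|_{[1,Y]}$ under $\nu_\alpha$ is within $o(1)$, in total variation, of a mixture of Brownian
bridges conditioned to stay in $(-1,1)$. By \eqref{kernel}, the restrictions of these bridges to
$[1,1/\varepsilon]$ converge to the taboo process as $Y\to\infty$, uniformly in the endpoint.
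\end{proof}

We turn to the equations. For a continuous solution of \eqref{eq}, d'Alembert's formula reads
\begin{equation}\label{dal}
\int_{r-\delta}^{r+\delta}\partial_tv(t,r')\,dr'
=2v(t+\delta,r)-v(t,r-\delta)-v(t,r+\delta)+\iint\partial_vV_\alpha ,
\end{equation}
where the last integral is over the triangle spanned by these three points. So the state depends
continuously on $v$. For an elastic solution at a regular time, \eqref{dal} holds without the last
term on small triangles.

We also record a consequence of Definition~\ref{elastic}. Rule \eqref{rule} is trivially true on a
rectangle where $|v|<r$, and near a zero of $x_j$ we have $x_{j+1}>r$. By compactness:
\begin{itemize}
\item[(R)] In a compact subset of $\St$, \eqref{rule} holds for every small enough rectangle and
every $j$ such that $x_j\leq r$ at its lowest corner.
\end{itemize}
There is always such a $j$, because $x_0+x_1=2r$.

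\begin{lemme}\label{exterior}
Two continuous solutions of \eqref{eq} with the same state at time $t_0$ coincide on
$\{|t-t_0|\leq r\}$. The same holds for two elastic solutions, if $t_0$ is regular.
\end{lemme}

\begin{proof}
By symmetry and continuity it suffices to work in $K=\{0\leq t-t_0\leq r-\varepsilon\}\cap\St$. For
\eqref{eq} one uses d'Alembert's formula, with odd reflection at $r=1$, and Gronwall's lemma. Two
elastic solutions are free near $K\cap\{t=t_0\}$ and near $r=1$, so they agree in $K$ up to some
time $t_1>t_0$. Suppose they agree up to any such $t_1$. A point of $K$ slightly above $t_1$ is
either close to $r=1$, where the linear Dirichlet problem applies, or the top of a small square
whose lower sides lie in $K\cap\{t\leq t_1\}$, where (R) applies. So they agree beyond $t_1$.
\end{proof}

A \emph{null path} is the graph $t=\varphi(r)$, $0<r\leq1$, of a continuous function with finitely
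many affine pieces of slope $\pm1$. The \emph{trace} of $v$ on it is $r\mapsto v(\varphi(r),r)$.

\begin{proposition}\label{finite}
For every $\alpha<\infty$ there is a Gibbs solution. The trace of any Gibbs solution on any null
path has law $\nu_\alpha$.
\end{proposition}

\begin{proof}
A null path lies in $\{|t-\varphi(0)|\leq r\}$. Two Gibbs solutions can be coupled so as to have
the same state at time $\varphi(0)$, and then their traces agree by Lemma~\ref{exterior}. So it is
enough to construct one Gibbs solution with the stated traces.

Fix $\varepsilon$, let $h=(1-\varepsilon)/N$, and consider the lattice of points $(t,r_k)$ with
$r_k=\varepsilon+kh$, $0\leq k\leq N$, and $t\in kh+2h\Z$. A \emph{zigzag} is a sequence of lattice
points $(t_k,r_k)_{0\leq k\leq N}$ with $t_{k+1}-t_k=\sigma_kh$, $\sigma_k=\pm1$. On one zigzag we
choose values $v_k$, with $v_N=0$, according to the probability $\nu^h$ proportional to
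$$
g(v_0)\exp\Big(-\beta\sum_{k<N}\Big(\frac{(v_{k+1}-v_k)^2}{2h}+hV_\alpha(r_k,v_k)\Big)\Big)
\prod_{k<N}dv_k .
$$
We extend these values to the lattice as follows. They are constant in time on $r=\varepsilon$ and
on $r=1$. For $0<k<N$ we require $v(t+h,r_k)=\iota(v(t-h,r_k))$, where $\iota$ is the decreasing
involution of $\R$ which preserves the measure
\begin{equation}\label{cond}
\exp\Big(-\beta\frac{(x-m)^2}h-\beta hV_\alpha(r_k,x)\Big)dx,\qquad
m=\frac{v(t,r_{k-1})+v(t,r_{k+1})}2 .
\end{equation}
Up to normalization, \eqref{cond} is the conditional law of $v_k$ under $\nu^h$. One can pass from
any zigzag to any other by moving one vertex at a time. Hence the values on \emph{every} zigzag
have law $\nu^h$. This law satisfies the analogue of \eqref{moments}, again by \cite{BL}. By
Kolmogorov's criterion the interpolated fields are tight in $C(\R\times[\varepsilon,1])$. Moreover,
on a bounded time interval, neighboring values differ by at most $h^{2/5}$ with probability tending
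to one.

We check that the scheme is consistent when $m$ stays bounded. The density \eqref{cond} is maximal
at $x_*=m-\frac{h^2}2\partial_vV_\alpha(r_k,m)+O(h^4)$. At $x_*+s$ it is proportional to
$e^{-\beta s^2/h-R(s)}$, where $R\geq0$, and $R(s)\leq Chs^2$ for $|s|\leq1$. For
$-h\leq s\leq2h^{2/5}$ we get
$$
\int_s^\infty e^{-\beta u^2/h-R(\pm u)}du=\big(1+O(h^{9/5})\big)\int_s^\infty e^{-\beta u^2/h}du ,
$$
because the range $u>3h^{2/5}$ is negligible. The logarithmic derivative of the last integral is at
most $-ch^{-1/2}$. Thus $\iota(x_*+s)=x_*-s+O(h^{23/10})$ for $|s|\leq\frac32h^{2/5}$, that is,
\begin{equation}\label{leap}
v(t+h,r)+v(t-h,r)-v(t,r+h)-v(t,r-h)=-h^2\partial_vV_\alpha(r,m)+O(h^{23/10}).
\end{equation}
Summing over rectangles, we see that every limit in law as $h\to0$ solves \eqref{eq} on
$\R\times[\varepsilon,1]$. Its traces on null paths have the law \eqref{dlr}.

Next take a zigzag with alternating $\sigma_k$, at distance $O(h)$ from a given time $t$. Summing
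\eqref{leap} over a triangle shows that $\sum_{k\geq l}\sigma_k(v_{k+1}-v_k)$ equals, up to $o(1)$,
the right hand side of \eqref{dal} for the interval $[r_l,1]$. For a Gaussian random walk, the sums
and the alternating sums of the increments converge to independent Brownian motions. The density
of $\nu^h$ is bounded and converges to \eqref{dlr}, which involves only the first of them. So the
state of the limit at time $t$ has law $\rho_\alpha$ on $[\varepsilon,1]$. Finally we let
$\varepsilon\to0$ along a subsequence, using \eqref{moments} for tightness and \eqref{dal} for the
states.
\end{proof}

\section{Brownian paths and the law of reflection}\label{sec3}
For a continuous path $\gamma$ on $[a_0,a_1]$ we set $\gamma_-(a)=\min_{[a_0,a]}\gamma$ and
$\gamma_+(a)=\min_{[a,a_1]}\gamma$. Let $N^\pm_\eta(s,s')$ be the number of components of
$\{\gamma>\gamma_\pm\}$ contained in $(s,s')$ on which $\gamma-\gamma_\pm$ exceeds $\eta$
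somewhere. We call $\gamma$ \emph{typical} if its minimum on each subinterval with rational
endpoints is attained only once, and if
\begin{equation}\label{levy}
\lim_{\eta\to0}\eta N_\eta^\pm(s,s')=|\gamma_\pm(s')-\gamma_\pm(s)|\qquad\text{for all }s<s'.
\end{equation}
A Brownian path, of any variance and drift, is almost surely typical. Indeed \eqref{levy} is
L\'evy's downcrossing theorem for the path and for its time reversal (see
\cite[Chapters VI and XII]{RY}).

The next lemma shows that a bounce with typical incoming and outgoing waves must be elastic. It
takes the place of energy conservation.

\begin{lemme}\label{rigid}
Let $x\geq0$ be continuous on $Q=[a_0,a_1]\times[b_0,b_1]$. Suppose that $x=x^Q+m$ with
$m(p)=\varpi(\{q\leq p\})$, where $\varpi$ is a positive measure carried by $\{x=0\}$. Suppose that
$x[\cdot,b]$ is typical for all $b$ in a dense set $D\ni b_0$. Then
$m(p)=2\max_{q\leq p}(-x^Q(q))_+$.
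\end{lemme}

\begin{proof}
Since $m$ is continuous and vanishes on the lower sides, $\varpi$ gives no mass to lines parallel
to the axes. We write $p=(a_p,b_p)$. If $p\leq q$ are zeros of $x$, the mass of the rectangle
between them is $-x[a_p,b_q]-x[a_q,b_p]$. So this mass is zero, and $x[a_q,b_p]=0$.

We claim that $m(q)=0$ at every zero $q$. Otherwise $m[a_q,b]>0$ for some $b\in D$, $b<b_q$. Then
there are zeros $p$ with $a_p<a_q$, $b_p\leq b$, and infinitely many different $a_p$. For each of
them and $a_p\leq a\leq a_q$ we have
$$
x[a,b]-x[a_p,b]=x[a,b_p]\geq0,
$$
with equality at $a=a_q$. So $x[\cdot,b]$ takes the same value at all these $a_p$, and no smaller
value between them and $a_q$. Three such points contradict the uniqueness of minima.

By continuity, and after shrinking $Q$, it suffices to prove the formula on the side $b=b_1$,
assuming $b_1\in D$. Write $x^Q=\psi(a)+\chi(b)$ with $\psi=x[\cdot,b_0]$, and set
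$$
\ell=-\min\chi\leq\psi(a_0),\qquad M=m[\cdot,b_1],\qquad\gamma=x[\cdot,b_1]=\psi+\chi(b_1)+M .
$$
We have to show that $M=2(\ell-\psi_-)_+$.

The projection of $\{x=0\}$ on the $a$ axis is $\mathcal R=\{\psi=\psi_-\leq\ell\}$. Indeed, below
a zero $q$ we have $\psi+\chi=x\geq0$ by the claim, with equality at $q$, so $a_q\in\mathcal R$.
Conversely, let $a\in\mathcal R$ and let $b$ be the first point with $\chi(b)=-\psi(a)$. Then
$x\geq\psi+\chi>0$ on $[a_0,a]\times[b_0,b)$. Hence $m[a,b]=0$ and $x[a,b]=0$.

It follows that $M$ is locally constant outside $\mathcal R$, and so is $(\ell-\psi_-)_+$. If
$\mathcal R$ is empty, both vanish. Otherwise let $s=\min\mathcal R$, so that $\psi(s)=\ell$ and
$M(s)=0$. If $x[a,b]=0$ and $a'\geq a$, the positivity of $\varpi$ gives
$\gamma(a')-\gamma(a)\geq x[a',b]\geq0$. Thus $\gamma=\gamma_+$ on $\mathcal R$.

Let $s'\in\mathcal R$. The components of $(s,s')\setminus\mathcal R$ are the components of
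$\{\psi>\psi_-\}$ in $(s,s')$. On each of them $\gamma-\psi$ is constant. So they are also the
components of $\{\gamma>\gamma_+\}$ in $(s,s')$, and on them $\gamma-\gamma_+=\psi-\psi_-$. Applying
\eqref{levy} to $\psi$ and to $\gamma$, we obtain $\gamma(s')-\gamma(s)=\psi(s)-\psi(s')$. This
means that $M(s')=2(\ell-\psi(s'))$.
\end{proof}

\begin{proposition}\label{limit}
Let $v_n$ be Gibbs solutions with exponents $\alpha_n\to\infty$. Extended by zero at $r=0$, they
are tight in $C^\sigma([-T,T]\times[0,1])$ for all $T$ and $\sigma<1/2$. Every limit in law $v$ is
an admissible elastic solution. Its states have law $\rho_\infty$, its traces on null paths have
law $\nu_\infty$, and $\vec v_n(t)\to\vec v(t)$ jointly with $v_n\to v$.
\end{proposition}

\begin{proof}
Two points of the strip can be joined by a bounded number of light rays whose total length is
comparable to their distance, as long as this distance is bounded. So tightness follows from
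Proposition~\ref{finite}, \eqref{moments} and Kolmogorov's criterion. By Skorokhod's theorem we may
assume that $v_n\to v$ locally uniformly, almost surely. By Lemma~\ref{measures}, $v(t,\cdot)$ and
the traces of $v$ have law $\nu_\infty$. Hence $|v|\leq r$, and each fixed time is almost surely
regular.

The force $-\partial_vV_{\alpha_n}(r,v_n)$ tends to zero locally uniformly on $\{|v|<r\}$. So $v$
is free there, and \eqref{dal} on small triangles gives $\vec v_n(t)\to\vec v(t)$ at regular times.
On $\{v<r\}$ the negative part of the force tends to zero locally uniformly. There
$\partial_a\partial_bx_0$ is therefore a positive measure carried by $\{x_0=0\}$. Almost surely,
$x_0[\cdot,b]$ is typical on all segments in $\St$ with rational $b$ and rational endpoints, by
\eqref{taboo}. Lemma~\ref{rigid} gives \eqref{rule} for $j=0$ on all rational rectangles in
$\{v<r\}$, and by continuity on all rectangles near the zeros of $x_0$. The same argument applies
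to $-v$ and to the time reversals.
\end{proof}

\section{A deterministic representation formula}\label{sec4}
Let $f_0,f_1$ be continuous on a compact rectangle $Q$ of the $(a,b)$ plane, with $f_0+f_1>0$. A
\emph{chain} is a finite, possibly empty, sequence $p_1\geq\dots\geq p_n$ in $Q$. We set
\begin{equation}\label{T}
T_j(p)=\sup\Big\{-\sum_{k=1}^nk\,f_{j+k-1}(p_k)\ :\ n\geq0,\ p\geq p_1\geq\dots\geq p_n\Big\}.
\end{equation}

\begin{lemme}\label{bounded}
The value of a chain of length $n$ in \eqref{T} is at most $Cn-n^2/C$, with $C$ depending only on
$f_0,f_1$. In particular the supremum is attained and $T_j$ is continuous.
\end{lemme}

\begin{proof}
Let $c=\min(f_0+f_1)$. Divide $Q$ by a grid into cells on which $f_0$ and $f_1$ oscillate by less
than $c/2$. A chain changes cell a bounded number of times. Group its points in consecutive pairs.
A pair $p_k,p_{k+1}$ in one cell contributes at most $-kc/2+C$. The remaining points are bounded in
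number, and each contributes at most $Cn$.
\end{proof}

\begin{proposition}\label{formula}
Let $v$ be an elastic solution and $Q\subset\St$ a rectangle of any size. With $f_j=x_j^Q$,
$$
v=v^Q+2T_0-2T_1\qquad\text{on }Q .
$$
\end{proposition}

\begin{proof}
Set $X_j=f_j+2T_j-2T_{j+1}$, so that $X_0+X_1=2r$. On the lower sides of $Q$ we have $f_j\geq0$,
hence $T_j=0$ and $X_j=x_j$. We shall show that $(X_0,X_1)$ satisfies (R). Induction over the cells
of a fine grid then gives $X_j=x_j$, which is the assertion. To this end we obtain $X_j$ as a limit
of solutions of the two-periodic Toda system, given by the classical determinant formula
(see \cite{LS}).

\emph{Step 1: the Toda system.} Let $\kappa>0$. For a Young diagram $\lambda$ with boxes $(k,l)$,
$k,l\geq1$, let $\Omega_\lambda(p)$ be the set of families of points $p_{kl}\leq p$ of $Q$, indexed
by $\lambda$, which are nonincreasing in $k$ and in $l$. Define
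$$
\tau_j(p)=\sum_\lambda\int_{\Omega_\lambda(p)}
\exp\Big(-\kappa\sum_{(k,l)\in\lambda}f_{j+l-k}(p_{kl})\Big)\prod dp_{kl},
$$
where $dp=da\,db$ and the empty diagram contributes $1$. If $\lambda$ has $n$ boxes and $d_\lambda$
standard tableaux, then $|\Omega_\lambda(p)|\leq(d_\lambda/n!)^2|Q|^n$. The sum of $d_\lambda^2$
over these diagrams is $n!$, so
\begin{equation}\label{vol}
\sum_\lambda|\Omega_\lambda(p)|\leq e^{|Q|}
\end{equation}
and the series converges uniformly. We claim that
\begin{equation}\label{toda}
\log\tau_j(p)=\int_{q\leq p}e^{-\kappa f_j}\,\frac{\tau_{j+1}\tau_{j-1}}{\tau_j^2}\,dq .
\end{equation}

Write $f_i=\psi_i(a)+\chi_i(b)$ and consider matrices indexed by $\{-N,\dots,N\}$. Let $E(a)$ have
entries $E_{i,i+1}=e^{-\kappa\psi_i(a)}$ and zeros elsewhere, and let $A'=EA$, $A(a_0)=I$. Define
$\tilde A(b)$ in the same way from the $\chi_i$. Let $\tau_j^N$ be the minor of $A\tilde A^T$ formed
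by the rows and columns of index $\leq j$. It equals $1$ on the lower sides of $Q$. Differentiating
it in $a$ replaces row $j$ by row $j+1$ and multiplies by $e^{-\kappa\psi_j}$, and similarly for $b$
and the columns. The Desnanot--Jacobi identity therefore gives
$$
\tau_j^N\partial_a\partial_b\tau_j^N-\partial_a\tau_j^N\partial_b\tau_j^N
=e^{-\kappa f_j}\tau_{j+1}^N\tau_{j-1}^N .
$$
By the Cauchy--Binet formula, $\tau_j^N$ is a sum of products of a minor of $A$ and the same minor
of $\tilde A$. The column sets are $\{j+1-k+\lambda_k\}_k$, where $\lambda_k$ is the length of row
$k$ of a diagram $\lambda$. In the exterior power, the nonzero entries of $E$ correspond to adding
one box $(k,l)$, and equal $e^{-\kappa\psi_{j+l-k}}$. So the Picard series of $A'=EA$ expresses the
minor of $A$ as the integral of $\prod e^{-\kappa\psi_{j+l-k}(a_{kl})}$ over the nonincreasing
families $a_{kl}\in[a_0,a]$. Hence $\tau_j^N$ is the series for $\tau_j$, restricted to diagrams
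with at most $N+j+1$ rows and $N-j$ columns. We divide the last identity by $(\tau_j^N)^2$,
integrate, and let $N\to\infty$ to obtain \eqref{toda}.

\emph{Step 2: $\kappa^{-1}\log\tau_j\to T_j$ uniformly as $\kappa\to\infty$.} Given a chain, take
the staircase $\lambda=\{k+l\leq n+1\}$ and $p_{kl}=p_{k+l-1}$. Then $-\sum f_{j+l-k}(p_{kl})$ is the
value of the chain. If $p$ is not on the lower sides, $\Omega_\lambda(p)$ is convex with nonempty
interior, so $\liminf\kappa^{-1}\log\tau_j(p)\geq T_j(p)$.

For the upper bound we use P\'olya's urn. Start a random path at $(1,1)$, and move from $(k,l)$ to
$(k+1,l)$ with probability $k/(k+l)$ and to $(k,l+1)$ otherwise. Its $n$-th position is uniform
among the $n$ boxes with $k+l=n+1$. Given an element of $\Omega_\lambda(p)$, the points read along
the path until it leaves $\lambda$ form a chain. The expected value of this chain is exactly
$-\sum f_{j+l-k}(p_{kl})$, which is therefore at most $T_j(p)$. By \eqref{vol},
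$\tau_j\leq e^{|Q|+\kappa T_j}$. The convergence is uniform because the functions are monotone and
the limit is continuous.

\emph{Step 3: the local rule.} Set $X_j^\kappa=f_j+\frac2\kappa(\log\tau_j-\log\tau_{j+1})$, which
tends to $X_j$ uniformly. Since $\tau_{j-1}=\tau_{j+1}$, \eqref{toda} reads
$\partial_a\partial_b\log\tau_j=e^{-\kappa X_j^\kappa}$. The integral of the right hand side is
$O(\kappa)$, so $X_j\geq0$.

Let $c=\frac12\min_Qr$ and let $Q'\subset Q$ be a small rectangle with $X_j\leq r$ at its lowest
corner. Then $X_{j+1}^\kappa\geq c$ on $Q'$ for large $\kappa$. Put
$\phi_i=\log\tau_i-(\log\tau_i)^{Q'}$ and $G=(X_j^\kappa)^{Q'}$. On $Q'$ we have
$0\leq\phi_{j+1}\leq e^{-\kappa c}$ and
$$
X_j^\kappa=G+\frac2\kappa(\phi_j-\phi_{j+1}),\qquad
\partial_a\partial_b\phi_j=e^{-\kappa G-2\phi_j+2\phi_{j+1}}.
$$
As $e^{-\kappa G}$ is a product of a function of $a$ and a function of $b$, the function
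$$
\phi(p)=\log\Big(1+\int_{q\in Q',\ q\leq p}e^{-\kappa G}dq\Big)
$$
solves Liouville's equation $\partial_a\partial_b\phi=e^{-\kappa G-2\phi}$. Moreover
$$
\kappa^{-1}\phi(p)\to\max_{q\in Q',\ q\leq p}\big(-X_j^{Q'}(q)\big)_+,\qquad
\kappa^{-1}\phi_j\to T_j-T_j^{Q'}.
$$
By uniform continuity and $X_j\geq0$, both limits are below $c/10$ once the diameter of $Q'$ is
small enough. The function $W=|\phi_j-\phi|+e^{-\kappa c}$ satisfies
$$
W(p)\leq e^{-\kappa c}+2\int_{q\in Q',\ q\leq p}W\,\partial_a\partial_b(\phi_j+\phi)\,dq .
$$
Gronwall's lemma in two variables gives $W\leq e^{-\kappa c+2(\phi_j+\phi)}\to0$. Letting
$\kappa\to\infty$ in the formula for $X_j^\kappa$, we obtain \eqref{rule} for $X_j$ on $Q'$.
\end{proof}

\section{Local well-posedness at the center}\label{sec5}
We now let one corner of the rectangle tend to the line $r=0$. Fix $b_0<s<a$ with $a-b_0<2$, and
put $L=a-s$, $\theta_0=s-b_0$. For an elastic solution $v$ define
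\begin{equation}\label{paths}
\xi(\sigma)=v[s+\sigma,b_0]-v[s,b_0]\quad(0\leq\sigma\leq L),\qquad
\zeta(\theta)=v[s,s-\theta]\quad(0<\theta\leq\theta_0).
\end{equation}
Thus $\zeta$ is the solution along the light ray which reaches the center at time $s$. For any two
continuous paths $\xi$, $\zeta$ with $\xi(0)=0$ we set
$$
f_j(\sigma,\theta)=\frac{\sigma+\theta}2+(-1)^j\big(\xi(\sigma)+\zeta(\theta)\big).
$$
For $0<\theta<\theta'$, let $S_j(\theta,\theta')$ be the maximum of
$-\sum_{k=1}^nkf_{j+k-1}(\sigma_k,\theta_k)$ over
$$
n\geq0,\qquad L\geq\sigma_1\geq\dots\geq\sigma_n\geq0,\qquad
\theta\leq\theta_1\leq\dots\leq\theta_n\leq\theta'.
$$
Proposition~\ref{formula} on $[s,a]\times[b_0,s-\theta]$ says that
\begin{equation}\label{corner}
v[a,s-\theta]=\xi(L)+\zeta(\theta)+2S_0(\theta,\theta_0)-2S_1(\theta,\theta_0).
\end{equation}
The last two terms may diverge as $\theta\to0$. The key observation is that they then forget
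everything about $\zeta$ except its germ at $0$.

\begin{lemme}\label{forget}
Suppose that $|\zeta(\theta)|<\theta/2$ on $(0,\theta_0]$. Then for every
$\theta'\in(0,\theta_0)$,
$$
S_j(\theta,\theta_0)-S_j(\theta,\theta')\longrightarrow0\qquad\text{as }\theta\to0 .
$$
\end{lemme}

\begin{proof}
Set $\zeta(0)=0$. Then the $f_i$ are continuous up to $\theta=0$, and
$f_i(\sigma,\theta)\geq f_i(\sigma,0)$. So both quantities increase to the supremum, over all chains
in $\sigma$, of $-\sum kf_{j+k-1}(\sigma_k,0)$. If this supremum is finite, we are done.

Suppose it is infinite. Choose $\delta\in(0,L)$ such that $f_0,f_1>0$ on
$[0,\delta]\times[\theta',\theta_0]$. By Lemma~\ref{bounded} on $[\delta,L]\times[0,\theta_0]$, the
chains with $\sigma_n\geq\delta$ have values bounded independently of $\theta$. Hence, for small
$\theta$, a maximizing chain for $S_j(\theta,\theta_0)$ has $n\geq1$ and $\sigma_n<\delta$. Also
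$f_{j+n-1}(\sigma_n,\theta_n)\leq0$, since otherwise removing the last point would increase the
value. This forces $\theta_n<\theta'$, and so $S_j(\theta,\theta_0)=S_j(\theta,\theta')$.
\end{proof}

Define a Borel function with values in $[-\infty,\infty]$ by
$$
F(\xi,\zeta)=\xi(L)+2\limsup_{i\to\infty}\ \limsup_{k\to\infty}\ (S_0-S_1)\Big(\frac1k,\frac1i\Big).
$$
For fixed $\xi$ it depends only on the germ of $\zeta$ at $0$. Let $r\mapsto\zeta(2r)$ have law
$\nu_\infty$. By (P1), $F(\xi,\zeta)$ is almost surely equal to a constant, which we denote by
$\Lambda(\xi)$. By Fubini's theorem $\Lambda$ is a Borel function of $\xi$. For a path $\gamma$ on
any interval $[s,a]$, we write $\Lambda(\gamma)$ for $\Lambda(\gamma(s+\cdot)-\gamma(s))$.

\begin{proposition}\label{center}
Let $v$ be an admissible solution and let $b_0<s<a<b_0+2$. Then almost surely
$$
v[a,s]=\Lambda\big(v[\cdot,b_0]\big|_{[s,a]}\big).
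$$
\end{proposition}

\begin{proof}
Consider the null path which leaves the center at time $s$ along the line $t+r=s$ and then turns
onto the line $t-r=b_0$. Let $v^*$ be a solution given by Proposition~\ref{limit}. The law of
$\vec v(s)$ has a density with respect to $\rho_\infty$. After weighting the law of $v^*$ by this
density, we can couple $v$ and $v^*$ so that their states at time $s$ agree. By
Lemma~\ref{exterior} their traces on the path agree. So the law of the trace of $v$ is absolutely
continuous with respect to $\nu_\infty$.

In particular the path $\zeta$ in \eqref{paths} satisfies $|\zeta(\theta)|<\theta/2$. Since $v$ is
continuous, \eqref{corner} and Lemma~\ref{forget} give $v[a,s]=F(\xi,\zeta)$. By (P2), the law of
$(\xi,\zeta)$ is absolutely continuous with respect to the product of a Wiener measure and the law
of $\zeta$ used to define $\Lambda$. Under this product $F(\xi,\zeta)=\Lambda(\xi)$ almost surely.
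\end{proof}

\section{Global flow on a set of full $\rho_\infty$ measure}\label{sec6}
\begin{proposition}\label{unique}
Two admissible solutions on the same probability space, with the same initial state, coincide
almost surely.
\end{proposition}

\begin{proof}
By Lemma~\ref{exterior} they agree on $\{0\leq t\leq r\}$, which contains the line $b=0$. We apply
Proposition~\ref{center} with $b_0=0$ and all rational $0<s<a<2$. By continuity the solutions agree
on $\{0\leq b<a\leq2\}$. These two regions cover $\{0\leq t\leq1\}$. In particular the states at
time $1/2$ agree, and we can iterate. Negative times are treated by time reversal, which preserves
admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Propositions~\ref{finite} and~\ref{limit} provide an admissible solution $v^*$ whose states have
law $\rho_\infty$. Two copies of $v^*$ which share their initial state and are conditionally
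independent given this state coincide, by Proposition~\ref{unique}. So the conditional law of $v^*$
is a Dirac mass, and $v^*=\Psi(\vec v^{\,*}(0))$ for a Borel map $\Psi$. This proves (1) and the
invariance of $\rho_\infty$.

If $v$ is admissible, then so is $\Psi(\vec v(0))$, because its law is absolutely continuous with
respect to that of $v^*$. Proposition~\ref{unique} gives (3). Applying (3) to $v^*(\cdot+t',\cdot)$
yields the group property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Existence is Proposition~\ref{finite}. By Proposition~\ref{limit} and Theorem~\ref{thm1}, every
limit in law of $v_n$ satisfies $v=\Psi(\vec v(0))$, with $\vec v(0)$ of law $\rho_\infty$. This
gives (1) for $v_n$ in $C^\sigma([-T,T]\times[0,1])$, $\sigma<1/2$. For (2), we take limits in law
of $(v_n,f,\Psi(f))$. In any limit $\vec v(0)=f$, so the first and third components agree, and
$v_n-\Psi(f)\to0$ in probability. For (3) we argue in the same way with $(v_n,r\tilde w_n)$.

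It remains to return to $w$. The norm $\|w\|_{H^s(\Theta)}^2$ is a constant multiple of
$\sum k^{2s}|\hat v_k|^2$, where the $\hat v_k$ are the sine coefficients of $v=rw$. If $v$ vanishes
at $0$ and $1$ and $s<\sigma$, this sum is at most $C\|v\|_{C^\sigma}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
All the preceding arguments apply on the ball of radius $R$, with the taboo process started at
$Z(1/R)=0$. The laws of the germs at $r=0$ for different $R$ are equivalent, so $\Lambda$ does not
depend on $R$. Let $v^R$ be the solution on this ball with Gibbs distributed data, and fix $L$. For
$R>L$, Proposition~\ref{center} gives almost surely
$$
v^R[a,b]=\Lambda\big(v^R[\cdot,-R]\big|_{[b,a]}\big),\qquad-L\leq b<a\leq L .
$$
The right hand side involves only the increments of a trace on the interval $|r-R/2|\leq L/2$. By
\eqref{taboo}, the density of this trace on $[R/4,R]$, with respect to the Brownian bridge on
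$[0,R]$, tends to $1$ in $L^1$ as $R\to\infty$. The increments of that bridge on an interval of
fixed length converge in total variation to Brownian increments. Since $r=(a+R)/2$ on the line
$b=-R$, the increments of $v^R[\cdot,-R]$ on $[-L,L]$ converge in total variation to those of $B$.

Therefore, on any countable subset of $\{-L\leq b<a\leq L\}$, the field $v^R$ converges in total
variation to $\Lambda(B|_{[b,a]})$. So the latter has a continuous version, which is an elastic
solution. Its law at a given time is the local limit of the Gibbs measures as $R\to\infty$, which
is the law in the statement. Finally, $v$ is a function of the increments of $B$ on $(-\infty,c]$
in the region $a\leq c$, and of those on $[c,\infty)$ in the region $b\geq c$. These increments are
independent. The field is stationary, and any two compact sets are separated in this way after a
large time translation, which proves mixing.
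\end{proof}

\begin{remarque}
Away from the center, the dynamics for finite $\alpha$ is determined by Lemma~\ref{exterior}, and
Proposition~\ref{finite} gives its law on light rays. What we lack for finite $\alpha$ is a
substitute for Lemma~\ref{forget}, which rests on the integrability of the limit problem. Whether
the Gibbs solutions of \eqref{nlw} are unique for a given $\alpha>4$ is not decided here.
\end{remarque}

\begin{thebibliography}{99}
\bibitem{BS} A.~Bamberger, M.~Schatzman, {\it New results on the vibrating string with a continuous
obstacle}, SIAM J. Math. Anal. 14 (1983) 560--595.
\bibitem{BBO} P.~Biane, P.~Bougerol, N.~O'Connell, {\it Littelmann paths and Brownian paths},
Duke Math. J. 130 (2005) 127--167.
\bibitem{BD} P.~Bougerol, M.~Defosseux, {\it Pitman transforms and Brownian motion in the interval
viewed as an affine alcove}, arXiv:1808.09182.
\bibitem{Bo} J.~Bourgain, {\it Periodic nonlinear Schr\"odinger equation and invariant measures},
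Comm. Math. Phys. 166 (1994) 1--26.
\bibitem{BB} J.~Bourgain, A.~Bulut, {\it Invariant Gibbs measure evolution for the radial nonlinear
wave equation on the 3d ball}, J. Funct. Anal. 266 (2014) 2319--2340.
\bibitem{BL} H.~Brascamp, E.~Lieb, {\it On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an
application to the diffusion equation}, J. Funct. Anal. 22 (1976) 366--389.
\bibitem{BDNY} B.~Bringmann, Y.~Deng, A.~Nahmod, H.~Yue, {\it Invariant Gibbs measures for the
three dimensional cubic nonlinear wave equation}, arXiv:2205.03893.
\bibitem{BT} N.~Burq, N.~Tzvetkov, {\it Random data Cauchy theory for supercritical wave equations
II: a global existence result}, Invent. Math. 173 (2008) 477--496.
\bibitem{CIP} M.~Cadiot, A.~Ionescu, S.~Palasek, {\it Finite-time blow-up for the real-valued
defocusing energy-supercritical NLW}, arXiv:2610.06678.
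\bibitem{Kn} F.~Knight, {\it Brownian local times and taboo processes}, Trans. Amer. Math. Soc. 143
(1969) 173--185.
\bibitem{LS} A.~Leznov, M.~Saveliev, {\it Group-theoretical methods for integration of nonlinear
dynamical systems}, Birkh\"auser, 1992.
\bibitem{Pi} J.~Pitman, {\it One-dimensional Brownian motion and the three-dimensional Bessel
process}, Adv. Appl. Probab. 7 (1975) 511--526.
\bibitem{RY} D.~Revuz, M.~Yor, {\it Continuous martingales and Brownian motion}, third edition,
Springer, 1999.
\bibitem{Sc} M.~Schatzman, {\it A hyperbolic problem of second order with unilateral constraints:
the vibrating string with a concave obstacle}, J. Math. Anal. Appl. 73 (1980) 138--191.
\bibitem{SWZ} F.~Shao, D.~Wei, Z.~Zhang, {\it On blow-up for the supercritical defocusing nonlinear
scalar wave equation}, arXiv:2610.19757.
\bibitem{Su} A.-S.~de Suzzoni, {\it Invariant measure for the cubic wave equation on the unit ball
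of $\R^3$}, arXiv:1101.4837.
\bibitem{SY} M.~Sy, X.~Yu, {\it Almost sure global well-posedness for the energy supercritical NLS
on the unit ball of $\R^3$}, arXiv:2007.00766.
\bibitem{Ta} T.~Tao, {\it The high exponent limit $p\to\infty$ for the one-dimensional nonlinear
wave equation}, arXiv:0901.3548.
\bibitem{Xu} S.~Xu, {\it Invariant Gibbs measure for 3D NLW in infinite volume}, arXiv:1405.3856.
\end{thebibliography}
\end{document}
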